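\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sg}{S_{\rm gen}}
\newcommand{\So}{S_{\rm out}}

\begin{document}

\title*{Mechanics of Quantum Apparent Horizon and a Penrose Inequality in Two Dimensional Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{We extend the mechanics of the apparent horizon in two dimensional dilaton gravity to include the full semiclassical backreaction of a conformal field theory in an arbitrary state. We construct a quasi-local energy and a quasi-local entropy which are constant on the backreacted Hartle--Hawking solutions and obey an exact unified first law. The source in this law satisfies the dominant energy condition even during evaporation. This gives a sharp quasi-local Penrose inequality for the generalized entropy. The inequality is proved at every central charge for concave nondecreasing potentials, and below a state-independent threshold for any positive potential on a compact range of the dilaton.}

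\section{Introduction}

A stationary black hole has a temperature and an entropy, and these are tied to its mass by the first law~\cite{Haw,Bek}. Far from equilibrium the event horizon is a poor place to formulate such a law, since its position depends on the entire future. Hayward showed that in spherical symmetry one can work with the apparent horizon. The Einstein equations take the form of a unified first law for the Misner--Sharp energy, and its projection along the horizon is a first law of thermodynamics~\cite{Hay1}. Under the dominant energy condition this energy increases outwards, which proves the spherical Penrose inequality~\cite{Hay2}.

Cai and Cao carried the first law over to general two dimensional dilaton gravity~\cite{CC}. They placed the apparent horizon where the gradient of the dilaton $\Phi$ is null, found the quasi-local energy (see also~\cite{Mann}), and obtained a first law with entropy $2\pi\Phi$. Mass functions are also known for more general second order theories~\cite{KMT}, and Borissova and Magueijo have recently derived the unified first law for the integrable two dimensional Horndeski theories~\cite{BM}.

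These results are classical, whereas much of the interest of dilaton gravity lies in black hole evaporation. One can insert a quantum expectation value into the classical identity, but it then loses its consequences. Light can leave the trapped region, the horizon entropy can decrease, and the energy is not monotone. The expected remedy is to use the generalized entropy, which includes the entropy of the fields outside~\cite{Bek,BFLW}, and parts of this program have been completed. The second law on quantum apparent horizons follows from quantum focusing~\cite{BE}, and such statements have been established in the Jackiw--Teitelboim (JT) model~\cite{Moitra,Franken}. Semiclassical first laws are known for variations of equilibrium solutions~\cite{FIS,Pedraza,Svesko}. At null infinity there is a corrected Bondi mass with positive flux, which is related to the entanglement entropy~\cite{ATV,BS}. Bousso, Shahbazi-Moghaddam and Toma\v{s}evi\'c showed that quantum matter violates the classical Penrose inequality and conjectured a quantum version~\cite{QPI}; related bounds have been tested on stationary quantum black holes~\cite{Frassino}. We know of no quasi-local quantity that plays the role of the Misner--Sharp energy for dynamical semiclassical solutions with a general potential, and of no proof of a quantum Penrose inequality in that setting.

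In this paper we supply both. At each point we compare the spacetime with the Hartle--Hawking solution that has the same dilaton and the same norm of the gradient of the generalized entropy. This defines an energy $E$ and an equilibrium entropy $2\pi F$. We derive an exact unified first law for them, which reduces to the law of~\cite{CC} when the central charge tends to zero. We then prove that
\begin{equation}\label{intro}
\Sg(A)\le \So(B)+2\pi F(B)
\end{equation}
for a point $A$ of a quantum apparent horizon and a point $B$ of its untrapped exterior. The precise hypotheses are collected in Sec.~\ref{s6}. Equality holds for the Hartle--Hawking solutions, and no expansion about a stationary state is made. Inequality (\ref{intro}) differs from the lightsheet version conjectured in~\cite{QPI}: here the entropy of distant radiation is removed by the term $\So(B)$.

The idea of maximizing a horizon entropy at fixed exterior data comes from the outer entropy and its associated quasi-local energy~\cite{BNR,Wang}. Our method is that of a field of extremals in the calculus of variations. Apart from the semiclassical equations and the conformal anomaly, the only quantum inputs are the quantum null energy condition and strong subadditivity.

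\section{Semiclassical dilaton gravity theory in two dimensions}
\label{s2}

We take the action~\cite{GKV}
\begin{equation}
I=\frac12\int \dd^2x\sqrt{-h}\,\big[\Phi R+U(\Phi)D^a\Phi D_a\Phi+V(\Phi)\big]+I_m
\end{equation}
with smooth $U$ and $V$, and set $\hbar=1$. The matter has two parts. One is classical, may couple to $\Phi$, and has a stress tensor $T^{\rm cl}_{ab}$ obeying the dominant energy condition. The other is a minimally coupled unitary conformal field theory (CFT) with equal left and right central charges $c$. We write
\[
\gamma=\frac{c}{12\pi},\qquad \cD_{ab}\phi=h_{ab}\Box\phi-D_aD_b\phi,\qquad
\cN_{ab}(\alpha,\beta)=\alpha_{(a}\beta_{b)}-\tfrac12h_{ab}\,\alpha_c\beta^c ,
\]
and $\cN(\alpha)=\cN(\alpha,\alpha)$. The semiclassical equation for the metric is
\begin{equation}\label{eom}
\cD\Phi+U\cN(\dd\Phi)-\tfrac12Vh=T^{\rm cl}+\langle T\rangle .
\end{equation}
We treat it as exact, as is usual at large $c$.

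Let $u,v$ be null coordinates increasing to the future, with $v$ increasing outwards. Let $\So=2\pi s$ be the renormalized von Neumann entropy of the CFT in the wedge outside the point $(u,v)$. An additive constant in $s$ will cancel from all our laws. The state is arbitrary, except that $s$, like the metric and the dilaton, is assumed to be $C^2$. The generalized entropy is
\begin{equation}
\Sg=2\pi\Omega,\qquad \Omega=\Phi+s .
\end{equation}

Under a Weyl transformation $h=e^{2\sigma}g$ the tensor $\cN$ is invariant, while geometry and the conformal anomaly give~\cite{FPST,Wall1}
\begin{equation}\label{weyl}
\begin{gathered}
\cD^h\phi=\cD^g\phi+2\cN(\dd\sigma,\dd\phi),\qquad s^h=s^g+\gamma\sigma,\\
\langle T\rangle^h=\langle T\rangle^g-\gamma\cD^g\sigma-\gamma\cN(\dd\sigma).
\end{gathered}
\end{equation}
Substitution shows that the tensor
\begin{equation}
\Delta=T^{\rm cl}+\langle T\rangle+\cD s-\gamma^{-1}\cN(\dd s)
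\end{equation}
is Weyl invariant. In the flat frame $-\dd u\,\dd v$ its CFT part has components $\langle T_{vv}\rangle-s_{vv}-s_v^2/\gamma$, the same with $u$ in place of $v$, and the mixed component $s_{uv}$.

All three are nonnegative. The quantum null energy condition states that $\langle T_{vv}\rangle\ge s_{vv}$ in flat space~\cite{BFKW,CF}. A Weyl factor $\sigma(v)$ preserves flatness and can set $s_v=0$ at a given point, so the first component is nonnegative, and likewise the second. This is the known strengthened form for a CFT~\cite{Wall1,KL}. For the third, the wedges at $(u+\epsilon,v)$ and $(u,v-\epsilon)$ intersect in the wedge at $(u,v)$ and generate the wedge at $(u+\epsilon,v-\epsilon)$. Strong subadditivity, applied as in~\cite{CH}, gives $s_{uv}\ge0$. Hence
\begin{equation}\label{dec}
\Delta_{uu}\ge0,\qquad \Delta_{vv}\ge0,\qquad \Delta_{uv}\ge0 .
\end{equation}
This is a conformally covariant form of Wall's quantum dominant energy condition~\cite{Wall2}; see also~\cite{HLM}. It is the only property of the state that we use.

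We work in the range $\gamma U<1$. At $\gamma U=1$ the kinetic matrix of the dilaton and the conformal factor degenerates. In this range $U$ can be removed. Define
\begin{equation}
\frac{\dd\sigma}{\dd\Phi}=\frac{\sqrt{1-\gamma U}-1}{\gamma},\qquad X=\Phi+\gamma\sigma,\qquad W(X)=e^{2\sigma}V ,
\end{equation}
and let $w(X)$ be a primitive of $W$. Since $\dd X/\dd\Phi=\sqrt{1-\gamma U}$, the function $X$ is a good dilaton. By (\ref{weyl}), the coefficient of $\cN(\dd\Phi)$ in (\ref{eom}) becomes $U+2\sigma'+\gamma\sigma'^2=0$. Including the anomaly, the gravitational action is now $\frac12\int\sqrt{-g}\,(XR+W)$, and $\Omega=X+s^g$.

From here on $s$, $\So$, $\cD$ and $\nabla$ refer to $g$, and a prime means $\dd/\dd X$. Equation (\ref{eom}) becomes
\begin{equation}\label{master}
\cD\Omega-\tfrac12W(X)\,g=\Delta+\gamma^{-1}\cN(\dd s),\qquad X=\Omega-s .
\end{equation}
We put
\begin{equation}
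\chi=\nabla^a\Omega\nabla_a\Omega,\qquad P=-\tfrac12\Delta^a{}_a .
\end{equation}
For $g=-e^{2\rho}\dd u\,\dd v$ we have $P=2e^{-2\rho}\Delta_{uv}\ge0$, and the trace of (\ref{master}) is
\begin{equation}\label{trace}
\Box\Omega=W-2P .
\end{equation}

\section{Equilibrium solutions of the theory}
\label{s3}

Consider a static metric $g=-f\dd t^2+\dd r^2/f$ without classical matter, normalized by $f(0)=0$ and $f_r(0)=2$. The Hartle--Hawking state is the vacuum of the Kruskal coordinates, in which $e^{2\rho}=f\exp(-2\int\dd r/f)$. In this state $\Delta=0$ and $s=\gamma\rho+{\rm const}$, so
\begin{equation}
s_r=\gamma b,\qquad fb=a-1,\qquad a\equiv f_r/2 .
\end{equation}
The dilaton equation $R+W'=0$ and the trace equation (\ref{trace}) read
\begin{equation}\label{static}
f_{rr}=W'(X),\qquad (f\Omega_r)_r=W(X).
\end{equation}
With $f=2r\phi$ and $X(0)=\lambda$, they are equivalent for regular solutions to
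\[
\phi=1+\frac r2\int_0^1(1-z)\,W'(X(zr))\,\dd z,\qquad
X_r=\frac1{2\phi}\int_0^1\Big(W-\frac\gamma2W'\Big)(X(zr))\,\dd z .
\]
These Volterra equations have no singular coefficient. By the contraction principle they have a unique local solution, smooth in $(\lambda,r,\gamma)$.

Write $\kappa_0=\Omega_r$. By (\ref{static}) the quantity $f(2a\kappa_0-W-\gamma fb^2)$ has zero $r$-derivative, and it vanishes at $r=0$. Therefore
\begin{equation}\label{constraint}
2a\kappa_0=W+\gamma fb^2,\qquad \partial_r\kappa_0=-\gamma b^2 .
\end{equation}
The second relation is the null component of (\ref{master}), so all the field equations hold. We take $\kappa_0(0)=W(\lambda)/2>0$ and continue the solution as long as $\kappa_0>0$ and $\phi>0$. On it $\chi=f\kappa_0^2$. Now define
\begin{equation}\label{defs}
E=\tfrac12w(\lambda),\qquad F=\lambda-\gamma\int_0^rb\,\dd r,\qquad q=\frac b{\kappa_0}.
\end{equation}
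Since $F=\Omega(0)-s(r)$, the quantity $2\pi F$ is the entropy of the black hole together with its atmosphere out to $r$.

At $r=0$ the map $(\lambda,r)\mapsto(X,\chi)$ has Jacobian $J=X_\lambda\chi_r-X_r\chi_\lambda=2\kappa_0^2>0$. It is thus a diffeomorphism near $r=0$. We call a region of the $(X,\chi)$ plane a \emph{regular domain} if it is the diffeomorphic image of a region of the $(\lambda,r)$ plane. Large regular domains are found in Sec.~\ref{s6}. On such a domain $E$, $F$, $q$, $a$ and $\kappa_0$ are smooth functions of $(X,\chi)$. Because $fb=\chi q/\kappa_0$, equation (\ref{constraint}) gives
\begin{equation}\label{alg}
a\kappa_0=\kappa_0+\chi q,\qquad 2\kappa_0=W-\chi q\,(2-\gamma q).
\end{equation}

We need the differentials of $E$ and $F$. Along a solution, $X_r=\kappa_0(1-\gamma q)$ and $\chi_r=\kappa_0(W-\gamma\chi q^2)$. Inverting the Jacobian matrix gives
\begin{equation}\label{dE}
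\dd E=\frac\nu2\Big[(W-\gamma\chi q^2)\,\dd X-(1-\gamma q)\,\dd\chi\Big],\qquad \nu=\frac{W(\lambda)\,\kappa_0}{J},
\end{equation}
with $\nu=1$ at $\chi=0$. For $F$ we claim
\begin{equation}\label{dF}
\dd F=a\,\dd X-\frac{\dd\chi}{2\kappa_0}.
\end{equation}
The $r$-component of the right side is $a(\kappa_0-\gamma b)-(a\kappa_0-\gamma fb^2)=-\gamma b=F_r$. For the other component let $\delta=\partial_\lambda$ and
\[
Z=\delta F-a\,\delta X+\tfrac12\kappa_0\,\delta f+f\,\delta\kappa_0 .
\]
We must show $Z=0$. This holds at $r=0$, and (\ref{static}) and (\ref{constraint}) give
\begin{align*}
Z_r&=a\,\delta\kappa_0+\kappa_0\,\delta a-\tfrac12W'\delta X-\gamma fb\,\delta b-\tfrac12\gamma b^2\delta f\\
&=\tfrac12\,\delta\big(2a\kappa_0-W-\gamma fb^2\big)=0 .
\end{align*}
This proves (\ref{dF}).

At $\gamma=0$ the solutions are $X=\lambda+\frac12W(\lambda)r$ and $\chi=w(X)-w(\lambda)$. In that case $\nu=1$ and $E=\frac12(w-\chi)$.

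\section{Quantum apparent horizon}
\label{s4}

We return to an arbitrary solution of (\ref{master}). Following~\cite{BE}, we classify points by the null derivatives of the generalized entropy. A point is \emph{untrapped} if $\Omega_v>0>\Omega_u$, and \emph{trapped} if both derivatives are negative. The \emph{quantum apparent horizon} is the locus $\chi=0$. It is future if $\Omega_v=0$ and $\Omega_u<0$, and outer if in addition $\Omega_{uv}<0$.

The $vv$ component of (\ref{master}) is
\begin{equation}\label{focus}
\partial_v\big(e^{-2\rho}\Omega_v\big)=-e^{-2\rho}\big(\Delta_{vv}+s_v^2/\gamma\big)\le0 .
\end{equation}
An outgoing ray that starts at a trapped point therefore never reaches an untrapped one. This holds along the whole ray and in every state. It extends the focusing property known in the JT model~\cite{Moitra,Franken} to all potentials with $\gamma U<1$.

The Kodama vector is $K^a=\epsilon^{ab}\nabla_b\Omega$, and the surface gravity defined by its curl is
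\begin{equation}
\kappa=\tfrac12\Box\Omega=\tfrac12W-P .
\end{equation}
On a future outer horizon $\kappa>0$. Since $P\ge0$, we also have $W(X)>0$ there. So every such horizon has a neighbourhood in which $(X,\chi)$ lies in a regular domain.

The horizon has the tangent $\xi=\partial_v-(\Omega_{vv}/\Omega_{uv})\partial_u$. By (\ref{focus}), $\Omega_{vv}\le0$ on it, so $\xi^u\le0$. Thus a future outer quantum horizon is nowhere timelike, even during evaporation, and it obeys the second law
\begin{equation}
\mathcal L_\xi\Sg=2\pi\,\xi^u\Omega_u\ge0 .
\end{equation}

\section{The mechanics of the quantum apparent horizon}
\label{s5}

For the moment let $q$ be any function on the spacetime, and define
\begin{equation}\label{theta}
\zeta=\dd s-\gamma q\,\dd\Omega,\qquad \Theta=\Delta+\gamma^{-1}\cN(\zeta),\qquad
\Psi_a=\Theta_a{}^b\nabla_b\Omega+P\nabla_a\Omega .
\end{equation}
The tensor $\Theta$ has trace $-2P$ and inherits the inequalities (\ref{dec}). The vector $\Psi$ is its energy supply. In null coordinates,
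\begin{equation}\label{sign}
\begin{aligned}
(\Psi+P\dd\Omega)_v&=-2e^{-2\rho}\big(\Delta_{vv}+\zeta_v^2/\gamma\big)\Omega_u+P\Omega_v,\\
(\Psi+P\dd\Omega)_u&=-2e^{-2\rho}\big(\Delta_{uu}+\zeta_u^2/\gamma\big)\Omega_v+P\Omega_u .
\end{aligned}
\end{equation}
Call a nonzero vector $\xi$ \emph{outward} if $\xi^v\ge0\ge\xi^u$. At an untrapped point, every outward vector satisfies $\dd\Omega(\xi)>0$ and $(\Psi+P\dd\Omega)(\xi)\ge0$.

The right side of (\ref{master}) equals $\Theta+2q\cN(\zeta,\dd\Omega)+\gamma q^2\cN(\dd\Omega)$. With (\ref{trace}) this gives
\[
\nabla\nabla\Omega=\big(\tfrac12W-2P\big)g-\Theta-2q\,\cN(\zeta,\dd\Omega)-\gamma q^2\cN(\dd\Omega).
\]
We contract with $2\nabla^b\Omega$ and use $\cN_{ab}(\alpha,\dd\Omega)\nabla^b\Omega=\frac12\chi\alpha_a$. Together with $X=\Omega-s$, the result is
\begin{equation}\label{dchi}
\begin{aligned}
\dd\chi&=(W-\gamma\chi q^2)\,\dd\Omega-2q\chi\,\zeta-2(\Psi+P\dd\Omega),\\
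\dd X&=(1-\gamma q)\,\dd\Omega-\zeta .
\end{aligned}
\end{equation}

Now suppose $(X,\chi)$ lies in a regular domain, and choose $q$ to be the equilibrium function $q(X,\chi)$. Then $\zeta$ is the departure of the entropy gradient from its equilibrium value, and both $\zeta$ and $\Theta$ vanish on the Hartle--Hawking solutions. We define the \emph{quasi-local energy} to be $E(X,\chi)$, and the \emph{quasi-local entropy} to be $2\pi\Sigma$, where
\begin{equation}
\Sigma=s+F(X,\chi).
\end{equation}
Inserting (\ref{dchi}) in (\ref{dE}), the terms in $\dd\Omega$ that do not contain $P$ cancel, and by (\ref{alg}) the coefficient of $\zeta$ is $-\nu\kappa_0$. Hence
\begin{equation}\label{ufl}
\boxed{\;\dd E=\nu\big[(1-\gamma q)(\Psi+P\,\dd\Omega)-\kappa_0\,\zeta\big].\;}
\end{equation}
Similarly, (\ref{dF}) and the first relation in (\ref{alg}) give $\kappa_0\dd\Sigma=\kappa_0\dd\Omega+\chi q\,\dd X-\frac12\dd\chi$. By (\ref{dchi}) the terms in $\zeta$ cancel, leaving
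\[
\kappa_0\,\dd\Sigma=\big[\kappa_0+\chi q-\tfrac12\gamma\chi q^2-\tfrac12W\big]\dd\Omega+\Psi+P\dd\Omega .
\]
The bracket vanishes by (\ref{alg}), so
\begin{equation}\label{ufs}
\boxed{\;\kappa_0\,\dd\Sigma=\Psi+P\,\dd\Omega .\;}
\end{equation}

Equations (\ref{ufl}) and (\ref{ufs}) are the energy and entropy forms of the unified first law. They are exact in $\gamma$ and in the departure from equilibrium. The last term in (\ref{ufl}) is the heat associated with the excess entropy gradient, and it has no definite sign. The right side of (\ref{ufs}) does have one: \emph{$\Sigma$ is nondecreasing in every outward direction in the untrapped region}. It is therefore $\Sigma$ that takes over the monotonicity of the Misner--Sharp energy.

On the horizon we have $\lambda=X$, so $E=\frac12w(X)$, $\Sigma=\Omega$ and $\kappa_0=\frac12W=\kappa+P$. Contracting (\ref{ufs}) with a tangent $\xi$ to the horizon gives the Clausius relation
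\begin{equation}
\xi^a\Psi_a=\frac{\kappa}{2\pi}\,\mathcal L_\xi\Sg .
\end{equation}
Since $\mathcal L_\xi E=\kappa_0\mathcal L_\xi(\Omega-s)$, the first law on the horizon is
\begin{equation}\label{first}
\mathcal L_\xi E=\frac{\kappa}{2\pi}\,\mathcal L_\xi\Sg+P\,\mathcal L_\xi\Omega-\frac{\kappa_0}{2\pi}\,\mathcal L_\xi\So .
\end{equation}
The last term allows $E$ to decrease by evaporation while $\Sg$ grows.

To recover the classical theory, let $\gamma\to0$ with $s$ and $\langle T\rangle$ of order $\gamma$, and write $U=-\dd Q/\dd\Phi$. Then $2\sigma\to Q$, $\Omega\to\Phi$, $\zeta\to0$, $\Theta\to T^{\rm cl}$ and $\nu\to1$. The energy tends to $\frac12(w-e^QD^a\Phi D_a\Phi)$. Our $P$ tends to $e^Q$ times the pressure of~\cite{CC}, so $P\dd\Omega$ becomes their work term. Thus (\ref{ufl}) and (\ref{first}) reduce to the two laws of Cai and Cao.

\section{The Penrose inequality}
\label{s6}

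Let $\cC$ be a $C^1$ curve with outward tangent, running from $A$ to $B$. Suppose that $\chi(A)=0$ and $W(X_A)>0$, and that all other points of $\cC$ are untrapped. For example, $A$ may lie on a future outer horizon. If $(X,\chi)$ stays in a regular domain along $\cC$, then (\ref{ufs}) gives $\Sigma(B)\ge\Sigma(A)=\Omega(A)$, which is (\ref{intro}). It remains to show that $\cC$ does stay in a regular domain. We do this in two cases.

Both use the following estimate. At a point of $\cC\setminus\{A\}$, choose the free function $q$ in (\ref{dchi}) so that $\zeta$ vanishes on the tangent. Then (\ref{sign}) gives
\begin{equation}\label{control}
\frac{\dd\chi}{\dd\Omega}\le W(X)-\frac{\chi p^2}{\gamma},\qquad \frac{\dd X}{\dd\Omega}=1-p,\qquad p\equiv\frac{\dd s}{\dd\Omega}.
\end{equation}

\medskip\noindent\textbf{Concave potentials.}
Let $W$ be smooth, concave and nondecreasing on $\mathbb R$, and let $\gamma>0$ be arbitrary. We show that all the equilibrium solutions with $r\ge0$ together fill a single regular domain $\mathcal U$, and that $\cC$ cannot leave it.

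Put $y=\sqrt\chi$, use the parameter $\dd\ell=\dd\Omega/y$, denote $\dd/\dd\ell$ by a dot, and write $\eta=\dot s$. Then (\ref{control}) becomes
\begin{equation}\label{adm}
\dot X=y-\eta,\qquad \dot y=\tfrac12W(X)-\frac{\eta^2}{2\gamma}-\varepsilon,\qquad \varepsilon\ge0 .
\end{equation}
We call any piecewise $C^1$ path $(X,y)$ with $y\ge0$ that satisfies (\ref{adm}) \emph{admissible}. An equilibrium solution is admissible with $\varepsilon=0$, and $\ell$ is then the proper distance from its horizon. With $N=\sqrt f$ it also obeys
\begin{equation}\label{adj}
\dot N=a,\qquad \dot a=\tfrac12NW',\qquad N\eta=\gamma(a-1),\qquad N(0)=0,\quad a(0)=1 .
\end{equation}
Since $W'\ge0$, we have $a\ge1$, $N\ge\ell$ and $\eta\ge0$. The constant path $(X,y)=(\lambda,0)$ with $W(\lambda)>0$ is admissible as well, with $\eta=0$ and $\varepsilon=W(\lambda)/2$. We may therefore \emph{pad} a path that starts at such a point by letting it wait there first.

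Take an equilibrium solution $(\bar X,\bar y,\bar\eta,N,a)$ on $[0,L]$, and an admissible path on $[0,L]$ with the same final values of $X$ and $y$. The function $(a-1)(X-\bar X)-N(y-\bar y)$ vanishes at both ends. Differentiating it with (\ref{adm}) and (\ref{adj}), and integrating, we find
\begin{equation}\label{compare}
\int_0^L(y-\bar y)\,\dd\ell=\int_0^LN\Big[\frac{(\eta-\bar\eta)^2}{2\gamma}+\frac{\mathcal R}{2}+\varepsilon\Big]\dd\ell ,
\end{equation}
where $\mathcal R=W(\bar X)+W'(\bar X)(X-\bar X)-W(X)$. By concavity $\mathcal R\ge0$, so every term on the right is nonnegative.

\emph{The map $(\lambda,\ell)\mapsto(X,y)$ is injective.} This is clear at $y=0$. Suppose two equilibrium solutions of lengths $L_1\le L_2$ end at the same point, and let $H_i=\int y_i\,\dd\ell$. Apply (\ref{compare}) with the first as reference and the last part of the second as path. This gives $H_2\ge H_1$. Next apply it with the second as reference and the padded first as path. Its left side is $H_1-H_2\le0$, so every term on the right vanishes. Hence there was no padding, $L_1=L_2$, and $\eta_1=\eta_2$. The two solutions now solve the same equations (\ref{adm}) with the same final data, so they coincide.

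\emph{Its differential is invertible.} At $r=0$ we have already seen that $J>0$. Let $\delta=\alpha\partial_\lambda+\beta\partial_\ell$ with constant $\alpha,\beta$, and suppose $\delta X=\delta y=0$ at $\ell=L>0$. Put $\omega=\delta a\,\delta X-\delta N\,\delta y$. Linearizing (\ref{adm}) and (\ref{adj}) gives
\[
\dot\omega=\tfrac12NW''(\delta X)^2-\frac N\gamma(\delta\eta)^2\le0,\qquad \omega(0)=-\tfrac12\beta^2W(\lambda)\le0 .
\]
Since $\omega(L)=0$, we get $\beta=0$ and $\delta\eta=0$. Then $\delta\dot X=\delta y$ and $\delta\dot y=\frac12W'\delta X$, with zero data at $L$. So $\alpha=\delta X(0)=0$. The image $\mathcal U$ is therefore a regular domain, and it is open in the half plane $\chi\ge0$.

\emph{The curve stays in $\mathcal U$.} It begins in $\mathcal U$ because $W(X_A)>0$. Suppose there is a first point $B_*$ outside $\mathcal U$. Choose a point of $\cC$ strictly between $A$ and $B_*$, and replace the part of $\cC$ before it by the equilibrium solution through it, which has some horizon value $\lambda_0$. We obtain an admissible path from $(\lambda_0,0)$ to $B_*$, with finite length $L_0$ and finite $H=\int y\,\dd\ell$.

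Let $B_n\to B_*$ along this path from inside $\mathcal U$, and let $(\lambda_n,L_n)$ label the equilibrium solutions through $B_n$. Apply (\ref{compare}) to the path ending at $B_n$, padded or truncated to length $L_n$. Using $N\ge\ell$ on the padded part, we get
\begin{equation}
\int_0^{L_n}\bar y\,\dd\ell\le H,\qquad \tfrac14W(\lambda_0)\big[\max(L_n-L_0,0)\big]^2\le H .
\end{equation}
So the $L_n$ are bounded. Since $\dot{\bar X}\le\bar y$, we have $\bar X\ge X(B_n)-H$. By concavity, $W'(\bar X)\le2C$ with $C$ independent of $n$. Then (\ref{adj}) bounds $N$ and $a$, and because $N$ is increasing it gives $\bar\eta\le\gamma C\ell$. It follows that $\bar X\le X(B_n)+\gamma CL_n^2$, and then $\dot{\bar y}\le W/2$ bounds $\bar y$.

A subsequence of $(\lambda_n,L_n)$ thus converges to some $(\lambda_*,L_*)$, and $L_*>0$ because $y(B_*)>0$. The bounds are uniform and the equations are regular for $N>0$. Hence the solution with horizon value $\lambda_*$ exists up to $L_*$ and ends at the data of $B_*$. There $\kappa_0=y/N>0$. By (\ref{constraint}) $\kappa_0$ is nonincreasing, so it is positive on all of $[0,L_*]$, and in particular $W(\lambda_*)>0$. The data of $B_*$ lie in $\mathcal U$ after all, a contradiction.

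\medskip\noindent\textbf{General potentials.}
Now let $W$ be positive on a compact interval $\mathcal I$ that contains the values of $X$ on $\cC$, and put $m=\max_{\mathcal I}W$. From (\ref{control}),
\[
\frac{\dd}{\dd\Omega}(\chi-2mX)\le-m+2mp-\frac{\chi p^2}{\gamma}\le-m+\frac{\gamma m^2}{\chi}.
\]
The right side is nonpositive whenever $\chi\ge\gamma m$. So for $\gamma\le1$ the curve is confined, in every state, to the rectangle
\[
X\in\mathcal I,\qquad 0\le\chi\le m(1+2|\mathcal I|).
\]
Fix a smooth positive continuation of $W$ to $\mathbb R$ that is constant near each infinity, and use it to define the equilibrium solutions. At $\gamma=0$ the map $(\lambda,r)\mapsto(X,\chi)$, given at the end of Sec.~\ref{s3}, is a diffeomorphism of the plane. On compact sets it depends smoothly on $\gamma$. For small $\gamma$, its composition with the inverse of the $\gamma=0$ map is $C^1$-close to the identity on a larger rectangle. It is then an embedding whose image covers the original rectangle, and $\kappa_0$ and $\phi$ remain positive. So the rectangle lies in a regular domain for all $\gamma$ below some $\gamma_0>0$. The argument is unchanged if $W$ depends smoothly on $\gamma$, as it does when $U\ne0$.

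\medskip
We have established the following.

\begin{theorem}
Let $(g,X,s)$ satisfy (\ref{master}) and (\ref{dec}). Let $\cC$ be an outward $C^1$ curve from $A$ to $B$ with $\chi(A)=0$ and $W(X_A)>0$, untrapped except at $A$. Assume that either
\begin{enumerate}
\item[(i)] $W$ is concave and nondecreasing on $\mathbb R$, and $\gamma>0$ is arbitrary; or
\item[(ii)] $X$ stays in a compact interval $\mathcal I$ on which $W>0$, and $\gamma<\gamma_0$, where $\gamma_0>0$ depends only on the potentials and on $\mathcal I$.
\end{enumerate}
Then $E$ and $\Sigma$ are defined on all of $\cC$, the laws (\ref{ufl}) and (\ref{ufs}) hold there, $\Sigma$ is nondecreasing, and
\begin{equation}\label{penrose}
\Sg(A)\le\So(B)+2\pi F(X_B,\chi_B).
\end{equation}
\end{theorem}

The case of equality can be read from (\ref{sign}). Equality forces $\Psi+P\dd\Omega$ and $\zeta$ to vanish on the tangent of $\cC$. By (\ref{ufl}) $E$ is then constant, so $(X,\chi)$ follows the equilibrium solution with $\lambda=X_A$. Where $\cC$ is spacelike, equality forces $\Delta=0$ and $\zeta=0$. Conversely, every Hartle--Hawking solution saturates (\ref{penrose}), so $F$ cannot be replaced by any smaller function of $(X,\chi)$. In case (ii) this sharpness refers to the continued potential if the solution leaves $\mathcal I$. Outside the two cases we claim (\ref{penrose}) only for curves that remain in a regular domain.

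Let us finally look at some special theories. For constant $W$, which is the case of the Russo--Susskind--Thorlacius model~\cite{RST}, we have $f=2r$ and $q=0$. With $w=WX$ the energy is $E=\frac12(WX-\chi)$, and (\ref{penrose}) reads
\begin{equation}
\Sg(A)\le\So(B)+\frac{E(B)}{T_H},\qquad T_H=\frac W{4\pi}.
\end{equation}

For the JT model, $W=2X$. Put $Y=X-\gamma/2$ and $\mu=\lambda-\gamma/2$. The equilibrium solutions are $f=r(r+2)$, $Y=\mu(1+r)$ and $b=1/(r+2)$. For $Y>0$ we have $0<\mu\le Y$ and
\begin{equation}
\sqrt\chi=\sqrt{Y^2-\mu^2}+\gamma\sqrt{\frac{Y-\mu}{Y+\mu}},\qquad
F=\mu+\frac\gamma2-\gamma\ln\frac{Y+\mu}{2\mu}.
\end{equation}
The statement that $\cC$ stays in $\mathcal U$ is then a positive energy theorem, $\sqrt\chi<Y+\gamma$. Suppose that $\cC$ extends to the boundary $Y\to\infty$, and that the limits
\[
\mathcal M=\lim Y\big(Y+\gamma-\sqrt\chi\big),\qquad S_\infty=\lim\Big(\So-\frac c6\ln Y\Big)
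\]
are finite. The first expression is at least $\mu^2/2$, so $\mu$ stays bounded and tends to the nonnegative root $\mu_\infty$ of $\mathcal M=\frac12\mu^2+\gamma\mu$. The limit of (\ref{penrose}) is
\begin{equation}
\Sg(A)\le S_\infty+2\pi\mu_\infty+\frac c6\ln(2\mu_\infty)+\frac c{12},\qquad
\mu_\infty=\sqrt{\gamma^2+2\mathcal M}-\gamma .
\end{equation}
In particular $\mathcal M>0$, since otherwise the bound would tend to $-\infty$. At $c=0$, $\mathcal M$ is the ADM mass and we recover $2\pi X_A\le2\pi\sqrt{2\mathcal M}$.

The potentials $W\propto X^{1/(n-2)}$ of planar anti-de Sitter black holes in $n$ dimensions fall under (i), once they are continued concavely below the range of $X$ on $\cC$. The spherical reduction of $n$-dimensional Einstein gravity and the CGHS model fall under (ii). For any potential, (\ref{alg}) and (\ref{dF}) give the Hamilton--Jacobi equation
\begin{equation}
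F_X+WF_\chi+\frac{\gamma\,(1-F_X)^2}{4\chi F_\chi}=0,\qquad F(X,0)=X .
\end{equation}
Expanding in $\gamma$ at fixed $W$ and integrating along the classical curves $w(X)-\chi=w(X_0)$, we find
\begin{equation}
F=X_0+\gamma\int_{X_0}^X\frac{\big[W(x)-W(X_0)\big]^2}{4W(X_0)\big[w(x)-w(X_0)\big]}\,\dd x+O(\gamma^2).
\end{equation}
For spherically reduced Einstein gravity the first term gives the classical Penrose bound in terms of the Misner--Sharp energy~\cite{Hay2}, and the second is its leading quantum correction in this model.

\end{document}
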